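\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title{Sharp conditions for the Ghrist--Kin links to be universally fibred}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fibred link in $S^3$ is universally fibred if every flow transverse to its
fibres has closed orbits of all knot and link types. Let
$b=\sigma_1^{\pm1}\cdots\sigma_N^{\pm1}$ consist of $k\ge2$ blocks of constant
sign, and let $m\ge2$. We prove that the closure of $b^m$ is universally fibred
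for all such $b$ exactly when $m\le\lfloor 5k/2\rfloor-2$. So the closure of
$b^3$ always has the property, contrary to a conjecture of Ghrist and Kin,
while each $m\ge4$ yields hyperbolic fibred knots without it. For generic
block lengths, the property is equivalent to a congruence modulo $m$.
\end{abstract}

\maketitle

\section{Introduction}

A fibration of a link complement constrains every flow that crosses its
fibres. Birman and Williams \cite{BW} showed how to obtain from the monodromy
a collection of links which all such flows contain as closed orbits. Ghrist
\cite{G} found that for the figure-eight knot this collection includes every
link. Ghrist and Kin \cite{GK} gave the phenomenon a name.

\begin{dfn}
A fibred link $K\subset S^3$ is \df{universally fibred} if every knot and link
type occurs among the closed orbits of every flow transverse to its fibres.
\end{dfn}

They studied the closures $K(b,m)$ of the powers $b^m$, $m\ge2$, of the braids
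\[
b=\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_N^{\pm1}
\]
in which both signs occur. Call a maximal run of equal signs a \df{block}, and
let $n_1,\dots,n_k$ be the block lengths. Ghrist and Kin proved that $K(b,m)$
is universally fibred if $m$ is large in terms of $b$, if $m=2$, or if two
adjacent blocks have length one. They asked whether every fibred link of
pseudo-Anosov type is universally fibred, and conjectured that two long blocks
and $m=3$ give a counterexample \cite[\S6]{GK}. Park \cite{Pa} has recently
constructed templates for all homogeneous braid closures, for a different
purpose. We know of no earlier resolution of the conjecture.

We show that for long blocks the answer is arithmetic. Put $\eps_l=(-1)^{l+1}$
and
\[
I_l=\begin{cases}
\eps_l\cdot\{n_l,\,n_l+1\} & l=1 \text{ or } l=k,\\
\eps_l\cdot\{n_l-1,\,n_l,\,n_l+1\} & 1<l<k.
\end{cases}
\]
Call $(b,m)$ \df{resonant} if, for some $i<j$, the sumset
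$I_i+I_{i+1}+\dots+I_j$ contains a multiple of $m$. For two blocks this means
$n_1-n_2\equiv0,\pm1\pmod m$. Finally, put
\[
d(b)=\min_{i\le j}\,|n_i-n_{i+1}+\dots\pm n_j| .
\]

\medskip\noindent
{\bf Main Theorem:} Let $b$ have $k\ge2$ blocks and let $m\ge2$.
\begin{enumerate}
\item[(a)] If $(b,m)$ is resonant, then $K(b,m)$ is universally fibred. There
is an absolute constant $C$ such that the converse holds whenever $d(b)>Ckm$.
\item[(b)] If $m\le\lfloor5k/2\rfloor-2$, then $K(b,m)$ is universally fibred.
For every $k$ and every larger $m$, this fails for infinitely many $b$.
\item[(c)] If some block has length at most three, then $K(b,m)$ is
universally fibred for every $m$. Three cannot be replaced by four.
\end{enumerate}

\medskip\noindent
{\bf Corollary:} The closure of $b^3$ is always universally fibred, so the
conjecture of Ghrist and Kin is false. For each $m\ge4$ some of the
pseudo-Anosov knots $K(b,m)$ are not universally fibred, so their question has
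a negative answer.

\medskip
We keep from \cite{BW,GK} the description of $K(b,m)$ by a branched cover,
but replace the train track by a linked twist map. The unknots used in
\cite{GK} each wind about a single block. Ours visit blocks of both signs.
Their twist can then be adjusted in either direction, and one such unknot
suffices. The obstruction is a genus bound for twisted knots which tolerates
arbitrary tangles among some of the strands.

Section~\ref{sec_back} collects background and \S\ref{sec_model} builds the
model. The sufficient condition is proved in \S\ref{sec_walks} and the
obstruction in \S\ref{sec_twist}. We combine them in \S\ref{sec_main}, and
say in \S\ref{sec_conc} which cases remain open.

\section{Background}\label{sec_back}

\subsection{Transverse flows and persistence}

A \df{transverse flow} is a continuous flow on $S^3-K$ which takes fibres to
fibres and goes once round the base in unit time. A transverse vector field
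gives such a flow after a time change, provided its flowlines do not run into
$K$ before returning. This proviso is implicit in \cite{BW,GK}, where the
return map is a monodromy.

The next two lemmas are forms of the persistence theorems of Asimov--Franks
\cite{AF} and Hall \cite{H}.

\begin{lem}\label{lem_cont}
Let $f_\lambda$, $0\le\lambda\le1$, be the return maps of a continuous family
of transverse flows, possibly only partially defined. Let $Z$ be a compact,
relatively open subset of
\[
\{(\lambda,z_1,\dots,z_r): f_\lambda^{T_i}(z_i)=z_i \text{ for all } i\}
\]
on which the $z_i$ always lie on distinct orbits of least periods $T_i$.
Suppose that at $\lambda=0$ the set $Z$ is a single tuple, of nonzero fixed
point index, whose orbits form a link $L$. Then the tuples of $Z$ at
$\lambda=1$ whose orbits form a link isotopic to $L$ have nonzero total index.
\end{lem}

\begin{proof}
The link type is locally constant on $Z$, so the part of $Z$ with type $L$ is
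again compact and relatively open. Apply homotopy invariance of the index to
$\prod_i f_\lambda^{T_i}$.
\end{proof}

Let $z$ have least period $T$ under a return map $f$. Lift $f^T$ to the
universal cover of the open fibre so as to fix a lift of $z$. We call the
orbit of $z$ \df{alone} if this lift has no other fixed point.

\begin{lem}\label{lem_persist}
Suppose that the components of a link of closed orbits are alone and have
nonzero indices. Then every transverse flow has an isotopic link of closed
orbits, with the same periods.
\end{lem}

\begin{proof}
The group $\pi_1(S^3-K)$ acts on the space of lifted orbits. The class of an
orbit which is alone has a unique fixed point there, and so generates its own
centralizer. Hence it is neither peripheral nor a proper power. For the same
reason, distinct components are not freely homotopic.

Join the two flows by a path of transverse flows, and let $Z$ consist of all
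tuples in the Nielsen classes of the given one. An orbit of bounded period
which comes close to $K$ is peripheral, so $Z$ is compact.
Lemma~\ref{lem_cont} now applies.
\end{proof}

In the suspension of a pseudo-Anosov monodromy on the open fibre, every closed
orbit is alone and has nonzero index. This \df{pseudo-Anosov flow} can be made
smooth by a topological conjugacy \cite{GeK}. To show that $K$ is not
universally fibred, it therefore suffices to find a knot which this flow
omits.

\subsection{Branched covers}

The closure $\beta$ of $b$ is an unknot. Let $\alpha$ be its braid axis. By
\cite[\S3]{GK}, the preimage of $\alpha$ in the $m$-fold cyclic cover of $S^3$
branched over $\beta$ is $K=K(b,m)$, and $K$ has pseudo-Anosov type. Its fibre
$\Sigma$ is the cyclic branched cover of a disc spanning $\alpha$, and its
monodromy is the lift of $b$ that fixes $\partial\Sigma$. Mirror images do not
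affect our statements, so we assume that block $l$ has sign $\eps_l$.

\subsection{Lorenz-like templates}

Collapsing the stable direction of a suspended horseshoe gives a
\df{template}, a branched surface with a semiflow which carries the same links
of closed orbits \cite{BW}. The template $\LL(0,n)$ is the Lorenz template
with $n$ half twists in one of its two strips. Twists count as positive when
they have the sign of the crossing at the branch line.

\begin{thm}[{\cite{G}, \cite[\S3.2]{GHS}}]\label{thm_G}
For every $n<0$, the template $\LL(0,n)$ carries all knots and links.
\end{thm}

\section{A linked twist model}\label{sec_model}

We realize each block by a rotation, as in \cite{GK}, and arrange that
adjacent rotations act by perpendicular shears. This is the pattern of
Thurston's construction \cite{Th} and of linked twist maps \cite{D}.

\subsection{The fibre}

Put $\nu_l=n_l+1$ and $\nu=\max\nu_l$, and fix a real parameter $a\ge10\nu$.
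Take the flat cylinder $(\R/a\Z)\times[0,1]$ with coordinates $(x,y)$. We call
$y$ the \df{depth}. Mark $\nu_l$ equally spaced points $x_0$ on the circle
$y=1$, and fold that circle by $x_0+r\sim x_0-r$ for $0\le r\le a/2\nu_l$. The
result is a disc $A_l$. The folded circle is a star, the \df{spine}, whose
\df{tips} are the marked points. Orient $A_l$ so that $x$ runs anticlockwise
for odd $l$ and clockwise for even $l$. Then
\[
h_l(x,y)=(x+a\tau_l(y),\,y),\qquad \tau_l(y)=\min(y,1/\nu_l),
\]
fixes $\partial A_l$ and turns the spine by one step. With the tips as
punctures, it represents block $l$.

The region $|x-x_0|\le1$ consists of two unit squares around a tip. Glue one
such region of $A_l$ to one of $A_{l+1}$ by a quarter turn about the tip. For
$1<l<k$, use adjacent tips of $A_l$ for its two neighbours. The union $A$ is a
disc with $N+1$ tips. Since nonadjacent blocks commute, the product of the
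$h_l$ in any order is conjugate to $b$.

Lift everything to $\Sigma$. The overlap $A_l\cap A_{l+1}$ lifts to a
\df{polygon} $P_l$ made of $2m$ unit squares. A point of $P_l$ has two depths,
one for each block. The \df{model flow} performs the $h_l$ with $l$ odd in the
first half of each unit of time, and those with $l$ even in the second half.
We call each half a \df{move}.

The surface $\Sigma$ is flat, with cone angle $m\pi$ over the tips and
$\nu_l\pi$ over the centres of the spines. Its universal cover is therefore
CAT(0). Choose local coordinates $(X,Y)$ in which the odd cylinders are
horizontal and the even ones vertical. Up to sign, the derivative of a move is
the identity or one of
\begin{equation}\label{eq_shear}
\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem_alone}
Suppose that, between two moves, a closed orbit lies at a point $z$ of a
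polygon with both depths in $(0,1/\nu)$. Then the orbit is alone.
\end{lem}

\begin{proof}
Let $G$ be the lift of the period map that fixes a lift $\tilde z$, and
suppose that $G$ also fixes $\tilde z'\ne\tilde z$. The horizontal and
vertical lines through $\tilde z$ miss the cone points and cut
$\tilde\Sigma$ into four quadrants. Assume that $\tilde z'$ lies in the closed
first or third quadrant. For the other two, use $G^{-1}$ and reflect $Y$.

Call a polygonal path \emph{rising} if it misses the cone points and, in
coordinates continued along it, both $X$ and $Y$ are nondecreasing. Measure
the length of any path by $\int|dX+dY|$. A rising path is transverse to the
foliation of slope $-1$ and crosses each leaf at most once. So it is shortest
among paths with its endpoints.

By \eqref{eq_shear}, $G$ takes rising paths to rising paths and shortens no
part of them. The first and last moves of the period both shear near the
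orbit. Hence, for some $\rho>0$, $G$ at least doubles the initial length
$\rho$ of every rising path from $\tilde z$.

Remove from the quadrant containing $\tilde z'$ a corner triangle of size
$\rho$, with $\rho$ so small that $\tilde z'$ remains. Let $\Lambda$ be the
frontier of what is left. Every path from $\tilde z$ to $\tilde z'$ meets
$\Lambda$, and hence meets every $G^n\Lambda$. Each point of $\Lambda$ is the
end of a rising segment from $\tilde z$ of length at least $\rho$. So each
point of $G^n\Lambda$ is the end of a rising path of length at least
$(n+1)\rho$. Thus no path from $\tilde z$ to $\tilde z'$ has finite length,
which is absurd.
\end{proof}

\subsection{Walks}

The circles $\partial A_l$, directed by increasing $x$, form a graph
$\Gamma_0$. Let $\Gamma\subset\Sigma$ be its preimage. Consecutive circles
cross at two vertices $u$ and $s$. The two \df{inner edges}, which bound the
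overlap, both run from $u$ to $s$. The \df{outer edges}, which lie on
$\partial A$, run from an $s$-vertex to a $u$-vertex. An end block has one
outer edge, and every other block has two. Each square of a polygon contains
one vertex, and is called an $s$-square or a $u$-square accordingly. The part
of a cylinder above an outer edge is a \df{strip}.

The orbits of the cone points will be called \df{exceptional}. Any other closed
orbit is divided into \df{passages} by the times between moves at which it
lies in a polygon. During a passage it advances along one cylinder at constant
depth. (A point on an edge of a spine is assigned to the left side of that
edge, seen from the tip.) The squares and strips through which the orbit
advances define a closed directed \df{walk} in $\Gamma$. The walk \df{turns
back} at an inner edge if the outer edges before and after it belong to the
same block.

A closed walk in $\Gamma_0$ has closed lifts exactly when its \df{winding}, the
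sum of its winding numbers about the tips, is divisible by $m$. For $i\le j$, a
\df{simple loop} of type $[i,j]$ is a closed walk in $\Gamma_0$ that uses each
outer edge of blocks $i,\dots,j$ once and uses no other outer edge.

\begin{lem}\label{lem_wind}
The windings of the simple loops of type $[i,j]$ are the elements of
$I_i+\dots+I_j$.
\end{lem}

\begin{proof}
Such a loop is determined by a choice of inner edge after each outer edge. If
we always choose the edge on the same circle, the loop is
$\sum_{l=i}^j\partial A_l$ as a directed $1$-chain, and its winding is
$\sum\eps_l\nu_l$. Changing the choice after an outer edge of block $l$
changes the winding by $-\eps_l$.
\end{proof}

\subsection{A normal form}

Let $S_l$ be the $3$-sphere obtained by applying the branched cover
construction to $(A_l,h_l)$ alone, and let $K_l$ be its binding. Our open book
is the Murasugi sum of these \cite{Ga}. That is, after collapsing the flow
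segments on which a move does nothing, we obtain $S^3$ by slitting $S_l$ and
$S_{l+1}$ along $P_l$ and gluing each face of one slit to the opposite face of
the other. The two faces form a $2$-sphere. These spheres cut an orbit into
its passages.

Identify $A_l$ with a round disc, respecting the symmetry of order $\nu_l$, so
that the spine and the lines $x=x_0$ are radial and $x/a$ is the polar angle
$\theta\in\R/\Z$ where $y\le1/2$. The flow in $S_l$ is then
$\dot\theta=\tau_l(y)$. The centre traces an unknot $\kappa_l$, whose
complement is fibred by the discs $D_\theta$ of constant $\theta$. The
exceptional orbits are the $\kappa_l$ and the lift of $\beta$, so they are
unknotted.

Before we pass to the cover, the time $t$ is an angular coordinate on
$D_\theta$, centred on the binding. The moving spine meets $D_\theta$ in the
arc $t=\nu_l\theta$ from the branch point to the boundary. Along a flowline,
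$d(t-\nu_l\theta)/d\theta=1/\tau_l(y)-\nu_l$. In $S_l$ this gives the following
picture.
\begin{enumerate}
\item[(R1)] The spine meets $D_\theta$ in $m$ \df{spokes}. They cut it into
$m$ \df{sectors}, each containing one point of $K_l$. A passage stays in one
sector. Between polygons, the sectors correspond to the lifts of an outer
edge.
\item[(R2)] As $\theta$ increases by $1$, the sectors rotate rigidly through
$\eps_l\nu_l/m$ turns. In addition, the circles of depth less than $1/\nu_l$
about the points of $K_l$ rotate in the same sense, the smaller ones faster.
\item[(R3)] Fix $y_0>0$ and let $a$ be large. The part $P'$ of a polygon where
the depth in block $l$ is at least $y_0$ can be slid along the flow into one
disc $D_\theta$. It meets each sector in a rectangular \df{fin}, which reaches
from the centre towards $K_l$. Each inner edge $e$ of the neighbouring block
gives an arc of $\partial P'$ which crosses one spoke. By the proof of
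Lemma~\ref{lem_wind}, $e$ is directed against the rotation.
\end{enumerate}

Call a passage \df{long} if it crosses a strip, and \df{short} otherwise. A
short passage runs along one inner edge and has depth at most $2/a$. In an
orbit of period $T$, a long passage advances by at least $a/\nu-2$ in at most
$T$ moves, so its depth exceeds $y_0=1/(3\nu T)$. Let
$P_l^\circ\subset P_l$ be the smaller polygon on which both depths are at
least $y_0$.

\begin{lem}\label{lem_normal}
Given $T$, let $a$ be sufficiently large. Every nonexceptional closed orbit of
period $T$ is isotopic to the knot obtained as follows. Keep its long
passages, and form the Murasugi sums along the $P_l^\circ$. Where two long
passages in $S_l$ are separated by a short passage along an edge $e$, join
them inside $S_l$ by a \df{slide}: the strand moves parallel to $e$, by the
given shear, in a thin rectangle of $P'$ along $e$. The resulting knot meets
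the faces of $P_l^\circ$ exactly where its walk changes between blocks $l$ and
$l+1$.
\end{lem}

\begin{proof}
Take $2/a<y_0$. We first show that short passages are never consecutive.
Between two of them, both depths would be at most $2/a$. In an $s$-square, a
short passage stays in the square and increases neither depth. So all later
passages would be short, and the periodic point would be the vertex, which
lies on $K$. In a $u$-square the same argument works backwards in time.

Hence the short passages along $e$ begin and end at distance at least $y_0$
from the ends of $e$. They lie in the tube of depth $2/a$ about the
corresponding subarc of $e$, and no long passage enters this tube. Slit along
the polygon, the tube is a ball which meets the Murasugi sphere in a disc.
Push it across the sphere; this produces the slides. The knot now crosses the
sphere only between two long passages, hence in $P_l^\circ$, and the rest of
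the slit may be closed up.
\end{proof}

We say that such an orbit is in \df{normal form}.

\section{Unknotted walks}\label{sec_walks}

Call a closed walk in $\Gamma$ \df{unknotted} if every orbit in normal form
with that walk is an unknot.

\begin{prop}\label{prop_univ}
Suppose that $\Gamma$ has an unknotted closed walk $W$ which uses no outer edge
twice and uses outer edges of at least two blocks. Then $K$ is universally
fibred.
\end{prop}

\begin{proof}
\emph{Step 1: a deformation.}
Let $E$ be an outer edge of $W$, of length $\ell\le a-2$. Its $s$-square, strip
and $u$-square form a \emph{chart} $-1\le x\le\ell+1$. At depths below $1/\nu$
the two moves are
\[
(x,y)\mapsto(x+ay,\,y),\qquad
(x,y)\mapsto\bigl(x,\;y+a\min(x,0)+a\max(x-\ell,0)\bigr).
\]
For $0\le\lambda\le1$, shorten these strips from length $\ell$ to
$\lambda\ell$ and keep the formulas. This does not change the topology of the
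open fibre, even when $\lambda=0$. We obtain partially defined transverse flows
in $S^3-K$ which depend continuously on $(a,\lambda)$.

Consider closed orbits which follow $W$ one or more times and whose passages
all have depth below $1/\nu$. The \emph{count} of a visit to a chart is the
number of moves of the first kind made wholly within that chart. The cyclic
list of counts is the \emph{itinerary}.

During a visit, $y$ decreases in the $s$-square and increases in the
$u$-square. Its least value is therefore the depth at which the strip is
crossed, and a count of $c$ forces that depth to be at most $1/c$. So if all
counts are at least $2\nu$, every passage has depth at most $1/2\nu$. Between
moves, such an orbit stays away from the lines separating the squares of a
polygon, so its counts cannot jump under perturbation. With its itinerary
fixed it cannot approach $K$, since points near $\partial\Sigma$ move slowly.
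Thus, over any compact path of parameters, the orbits with a given itinerary
form a compact, relatively open set, as Lemma~\ref{lem_cont} requires.

\emph{Step 2: a cycle of saddles.}
Put $a=10\nu$ and $\lambda=0$. The origin of the chart of $E$ is now a linear
saddle. Its stable ray lies in the $s$-square and its unstable ray in the
$u$-square, and these rays bound a quadrant $U_E$. At either vertex, the
quadrant of the other outer edge lies on the other side of the ray. So the
$U_E$ have disjoint interiors.

Write an inner edge as $[0,2]\times\{0\}$ in the coordinates of its block, and
let $\mu\in(0,1)$ satisfy $\mu^{-1}-\mu=a$. Just before a move of this block,
the unstable ray at $u$ is $x=\mu y$. The move takes it to $x=y/\mu$. This line
crosses the stable ray $2-x=\mu y$ of $s$ transversally, at a depth below
$2/a$.

Hence $W$ is a cycle of transverse heteroclinic orbits. The usual horseshoe
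construction gives $c_0\ge2\nu$ such that every itinerary with all counts at
least $c_0$ is realized by a closed orbit, which passes between the quadrants
close to these heteroclinic orbits. The return map along an itinerary is affine
and hyperbolic, so this orbit is unique and has index $\pm1$.

\emph{Step 3: a Lorenz-like template.}
Choose an outer edge $E_0$ of $W$ and integers $c_E\ge c_0$. Consider the
itineraries whose count at each $E\ne E_0$ is $c_E$ and whose counts at $E_0$
are at least $c_{E_0}$. In eigencoordinates on $U_{E_0}$, take a rectangle
with a corner at the saddle. Make it just long enough to contain the point
where the next heteroclinic orbit leaves the chart, and just high enough to
catch an arriving orbit after $c_{E_0}$ steps.

Two subrectangles cross this rectangle on their first return. One contains the
saddle and returns after one step. The other returns after a circuit of $W$;
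here we use that $W$ traverses $E_0$ only once. Our itineraries are those of
this horseshoe. Its template has one branch line and two strips. The first
carries the saddle orbit $\gamma_0$, and the second carries the orbit
$\gamma_1$ with counts $(c_E)$.

The orbit $\gamma_1$ is unknotted. Indeed, by Lemma~\ref{lem_cont} its knot
type and its walk survive as we raise $\lambda$ to $1$ and then raise $a$ until
Lemma~\ref{lem_normal} applies.

After an isotopy near the ends of the open fibre, the vertex of any one chosen
$U_E$ is a point of $\partial\Sigma$. Its suspension then bounds a meridian disc
of a tubular neighbourhood of $K$. In particular, $\gamma_0$ bounds a disc which
otherwise misses the template. This disc and the first strip lie in a ball in
which the template is a standard untwisted Lorenz ear. Outside the ball there
is only a band along the unknot $\gamma_1$. So the template is $\LL(0,n)$ or
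its mirror image, for some $n$. Which of the two it is depends only on the
chart of $E_0$.

Now raise one $c_E$ by one. Outside the suspension of $U_E$, the band along
$\gamma_1$ changes by a small isotopy. That suspension, together with the
meridian disc at its vertex, thickens to a ball which meets $\gamma_1$ in one
spiral. The spiral gains a turn, so the band gains a curl and $n$ changes by
$\pm2$. (Compare Sullivan's inclusion $\LL(0,n+2)\subset\LL(0,n)$ \cite{Su}.)
Charts of odd and even blocks carry the same formulas but opposite
orientations, so they give opposite signs. Both parities occur in $W$. We can
therefore choose the $c_E$ so that $n<0$.

\emph{Step 4: persistence.}
Let $L$ be any link. By Theorem~\ref{thm_G} the template carries two disjoint
copies of $L$, and so a copy that avoids $\gamma_0$. Its components have
distinct, primitive itineraries. Raise $\lambda$ to $1$. Lemma~\ref{lem_cont}
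gives a set of tuples in the model flow with link type $L$ and nonzero total
index.

Each orbit involved changes block, and does so at a point with both depths in
$(0,1/\nu)$. By Lemma~\ref{lem_alone} it is alone, and in particular isolated.
So in some tuple all the orbits have nonzero index. By
Lemma~\ref{lem_persist}, every transverse flow contains $L$.
\end{proof}

We use two supplies of unknotted walks. The second builds on the orbits with
steps $p$ and $p+1$ which Ghrist and Kin used for large $m$. Write
$\langle p,p+1\rangle$ for the set of nonnegative integer combinations of $p$
and $p+1$.

\begin{lem}\label{lem_unknot}
\begin{enumerate}
\item[(i)] A closed lift of a simple loop is unknotted.
\item[(ii)] Let two adjacent blocks have lengths $p$ and $q$. Suppose that
$d\in\langle p,p+1\rangle$ and $d'\in\langle q,q+1\rangle$ satisfy
\[
0<d<m+p,\qquad 0<d'<m+q,\qquad d\equiv d'\pmod m .
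\]
Then $\Gamma$ has a walk as in Proposition~\ref{prop_univ}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The normal form meets each Murasugi sphere in at most two points. It is a
connected sum of closed one-strand braids about the axes $\kappa_l$.

(ii) Start at an $s$-vertex of the common polygon. A circuit of the first block
has winding $p+1$ or $p$, up to the sign of the block, according to the inner
edge with which it ends. If the block has another polygon, follow the block's
own circle there. Make circuits of the first block with total $d$, and then
circuits of the second with total $d'$. The blocks have opposite signs, so the
walk closes up.

Suppose that there are $w$ circuits of the first block. Number its sectors in
the direction of rotation. The circuits start in sectors
\[
0=x_0<x_1<\dots<x_{w-1}\le d-p<m .
\]
These are distinct, so no outer edge is repeated. The same holds for the
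second block.

The normal form is a connected sum of two closed braids, one for each block.
We show that the first is trivial, assuming $w\ge2$; the second is treated
alike. Each sector holds at most one strand, so motion inside the sectors can
be ignored. Strand $i$ rotates to sector $x_i+p+1$. For $i<w-1$ it then stays
there or slides back one sector, ending in sector $x_{i+1}$. These moves take
place in the range of sectors $[p,\,x_{w-1}+1]$.

The last strand is joined inside $P^\circ$ to sector $x_0+m$. We choose the
joining arc to cross the spokes monotonically, within the range
$[x_{w-1}+1,\,m+p]$. All the moves then follow disjoint arcs of one circle
that crosses each spoke once. So the closed braid lies on an unknotted torus,
and each strand advances one place round the circle. It is the $(w,\pm1)$
torus knot, which is trivial.
\end{proof}

\section{Twisting and genus}\label{sec_twist}

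Ito \cite{I} bounded the twisting of a closed braid in terms of its genus, by
finding a vertex of small valence in a braid foliation. We adapt this idea to
knots which are only partly braided. All constants in this section, including
those implied by $O(\cdot)$, are absolute.

\subsection{A genus bound}

Let $D$ be a disc with at least two punctures, thought of as small holes, and
with outer boundary $\partial D=\R/\Z$. An \df{arc} is an embedded arc that
starts on $\partial D$ and either ends at a puncture or returns to $\partial D$
with punctures on both sides. It comes with a lift of its initial point to
$\R$, called its \df{foot}. Write $\delta+n$ for $\delta$ with its foot
increased by $n$.

The foot determines a lift of the arc to the universal cover. We compare arcs
by the boundary lines on which their lifts end, in such a way that disjoint
arcs are weakly ordered as their feet are. Put
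$[\delta,\delta']=\max\{n:\delta+n\le\delta'\}$. Then
\begin{equation}\label{eq_add}
[\delta,\delta'']=[\delta,\delta']+[\delta',\delta'']+O(1).
\end{equation}
Two lifts whose ends and feet are in opposite orders must cross. So if
$\delta$ and $\delta'$ cross $O(1)$ times, then
\begin{equation}\label{eq_feet}
[\delta,\delta']=\operatorname{foot}(\delta')-\operatorname{foot}(\delta)+O(1).
\end{equation}

Let $\kappa$ be an unknot and $\gamma$ a knot in its exterior. Let
$D_1,\dots,D_r$ be disjoint meridian discs of that exterior, in cyclic order,
each meeting $\gamma$ in $w\ge2$ points, all positively. We measure feet by a
coordinate that is constant on the meridians of $\kappa$. The discs cut the
exterior $M$ of $\gamma\cup\kappa$ into \df{slabs}.

A \df{wall} in the $i$th slab is a properly embedded rectangle whose bottom is
an arc $\delta_i^-\subset D_i$, whose top is an arc $\delta_i^+\subset D_{i+1}$,
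and whose sides lie on $\partial M$. The foot of $\delta_i^+$ is obtained from
that of $\delta_i^-$ by following the side. Given a wall in every slab, put
\[
\tw=\sum_i\,[\delta_{i+1}^-,\delta_i^+].
\]
Away from the walls, $\gamma$ may be an arbitrary tangle in each slab.

\begin{lem}\label{lem_twist}
$|\tw|=O(r+g)$, where $g$ is the genus of $\gamma$.
\end{lem}

\begin{proof}
Choose a Seifert surface of genus $g$ which meets $\kappa$ in the least
possible number $v\ge2$ of points. Let $F$ be its intersection with $M$, so
that $-\chi(F)=v+2g-1$. By minimality $F$ is incompressible. It is also
boundary incompressible, since it is not an annulus and $M$ is irreducible with
toral boundary.

Arrange that $\partial F$ meets each boundary circle of the punctured discs
minimally. Each of the $v$ meridians in $\partial F$ then starts exactly one
component of $F\cap D_i$. This component joins different boundary circles of
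$F$. It is thus essential in $F$, so it is not boundary parallel in $D_i$, and
it is an arc in the sense above.

A regular neighbourhood of a wall and of the boundary annuli that it meets is a
product $Y\times I$, where $Y$ is a pair of pants. Call the circles of
$\partial Y$ interior to $M$ the \emph{rims}. Isotope $F$ to meet the rims of
the middle levels $Y\times\{1/2\}$ in as few points as possible. Then shrink
$I$, so that $F$ is vertical in each $Y\times I$.

Neither in the top disc nor in the bottom disc of the slab can $F$ form a bigon
with a rim, for pushing across an innermost bigon would remove intersections.
So the arcs $\zeta_i^-$ and $\zeta_i^+$ which a given meridian starts in these
two discs agree until they first leave $Y$, and their lifts never return to
that lift of $Y$. As $\delta_i^\pm$ are two copies of one arc in $Y$, we get
\begin{equation}\label{eq_slab}
[\delta_i^-,\zeta_i^-]=[\delta_i^+,\zeta_i^+].
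\end{equation}
Here all the arcs $\zeta$ from one meridian are given the same foot.

Separate consecutive slabs by product collars $D_i\times I$, and put $F$ in
Morse position in the collars. Choose regular levels, including the ends of
the collars, with at most one critical point between neighbours. The arcs of
$F$ in all these levels are disjoint and essential, so they form at most
$-3\chi(F)$ families of parallel arcs. Hence some meridian meets at most
$-6\chi(F)/v\le6+6g$ ends of families. Follow the arc $\zeta$ that starts on
this meridian.

From one level to the next, $\zeta$ changes to an arc that can be made disjoint
from it. By \eqref{eq_feet} this contributes $O(1)$. If the two arcs cobound a
rectangle in $F$ along the intervening piece of the meridian, there is no
change at all. Indeed, their lifts then end on the same boundary plane of
$\tilde M$. That plane meets a lift of $D_i$ in at most one line, because all
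intersections of $\gamma$ with $D_i$ are positive.

So at most $6+6g$ changes occur, and
$\sum_i[\zeta_i^+,\zeta_{i+1}^-]=O(r+g)$. By \eqref{eq_add} and
\eqref{eq_slab},
\[
[\delta_{i+1}^-,\zeta_{i+1}^-]=[\delta_{i+1}^-,\delta_i^+]
+[\delta_i^-,\zeta_i^-]+[\zeta_i^+,\zeta_{i+1}^-]+O(1).
\]
Summing cyclically over $i$ proves the lemma.
\end{proof}

\subsection{Application to the model}

Cut the outer edge of each end block in two, and regard the step from one half
to the other as turning back. Every block then has a rightward and a leftward
edge, and a walk can turn back at its left end or at its right end.

Call $[i,j]$ a \df{span} of a closed walk if the walk never turns back at
$P_i,\dots,P_{j-1}$, but turns back at least once at the left end of block $i$
and at least once at the right end of block $j$. The projected walk traverses
all edges of blocks $i,\dots,j$ the same number $w$ of times. If $w=1$, it is a
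simple loop.

\begin{prop}\label{prop_span}
Let $\gamma$ be an orbit in normal form, of genus $g$, with a span $[i,j]$ for
which $w\ge2$. If $i<j$, assume that the walk uses at least two lifts of each
outer edge of the span. Then
\[
|n_i-n_{i+1}+\dots\pm n_j|\le C_1m(k+g)
\]
for an absolute constant $C_1$.
\end{prop}

\begin{proof}
For $i\le l<j$, all strands on both sides pass through $P_l^\circ$. The
Murasugi sum there simply multiplies the two braids. Hence $\gamma$ lies in the
exterior of an unknot, which is divided into $O(k)$ slabs. There is one slab for
each edge of the span, and in it $\gamma$ is a braid described by (R2). There
is also one slab at each end. It contains the slides at that polygon and a
ball, attached along $P^\circ$, which holds everything beyond the span.

Identify each cutting disc equivariantly with a regular $2m$-gon. Do this so
that the sectors are convex with at most four sides, the curves of constant
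depth are homothetic copies of the sector boundaries, and the fins are
truncated cones from the points of $K_l$. Call an arc \emph{plain} if it
consists of at most twenty segments. Then \eqref{eq_feet} applies to any two
plain arcs. We now construct the walls, perturbing arcs off the punctures where
necessary.

\emph{An end slab.} Some strand turns back here. If a strand misses $P'$, or if
there is no polygon, join that strand to the boundary by a plain arc in its
sector avoiding $P'$. This arc times $I$ is a wall. Otherwise some strand
slides along an edge $e$; take the one nearest to $e$. At each moment, join it
at constant depth to $e$, follow $e$ to the spoke, and follow the spoke to the
boundary. These plain arcs have a common foot and sweep out a wall.

\emph{A braid with at least two occupied sectors.} Choose two spokes whose union
separates two occupied sectors. This union is a plain arc, and it sweeps out a
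wall whose foot moves with the rigid rotation.

\emph{A braid with one occupied sector.} This occurs only if $i=j$. Join the
boundary to a strand of greatest depth by a plain arc in the sector which never
has smaller depth, and let the braid carry it. By (R2), its image is a plain arc
moved by the rigid rotation and then twisted, in the sense $\eps_i$, about a
curve enclosing all the punctures. So the extra twisting has sign $\eps_i$, up
to $O(1)$.

Where two blocks of the span meet, their spokes cross only at the centre, so
\eqref{eq_feet} applies there too. Any rotation in the identification of the two
discs cancels between the two faces of the slit. Adding up, for $i<j$ we get
\[
\tw=\sum_{l=i}^j\eps_l\nu_l/m+O(k).
\]
For $i=j$ we get $\eps_i\tw\ge\nu_i/m-O(1)$. Now apply Lemma~\ref{lem_twist}.
\end{proof}

\section{The Main Theorems}\label{sec_main}

\subsection{Main Theorem (a)}

The following is a more precise form of (a), which follows with $C=2C_1$.

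\begin{thm}\label{thm_a}
If $(b,m)$ is resonant, then $K(b,m)$ is universally fibred. If it is not, then
every nontrivial knot among the closed orbits of the pseudo-Anosov flow has
genus at least $d(b)/(C_1m)-k$.
\end{thm}

\begin{proof}
If $(b,m)$ is resonant, Lemma~\ref{lem_wind} gives a simple loop through at
least two blocks which has a closed lift. Apply Lemma~\ref{lem_unknot}(i) and
Proposition~\ref{prop_univ}.

Now let $(b,m)$ be nonresonant, and take a knotted orbit of the pseudo-Anosov
flow. By Lemmas~\ref{lem_persist} and~\ref{lem_normal}, it is isotopic to an
orbit in normal form. Let $j$ be least such that its walk turns back at the
right end of block $j$. Let $i\le j$ be greatest such that it turns back at the
left end of block $i$. Then $[i,j]$ is a span, and $w\ge2$ by
Lemma~\ref{lem_unknot}(i).

Suppose that $i<j$ and that the walk uses only one lift of some outer edge of
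the span. The portion between two consecutive uses of that lift is a closed
walk in $\Gamma$. Choose a portion which contains a turn at the right end of
block $j$. By the choice of $j$, it contains no other turn at a right end. It
therefore projects to a simple loop of type $[i',j]$ with $i'\le i<j$. By
Lemma~\ref{lem_wind}, $(b,m)$ is resonant, a contradiction.

So Proposition~\ref{prop_span} applies, and gives $d(b)\le C_1m(k+g)$.
\end{proof}

\subsection{Main Theorem (b)}

Put
\[
m_k=\lfloor5k/2\rfloor-2=\lfloor k/2\rfloor+\sum_{l=1}^k(|I_l|-1).
\]
By Theorem~\ref{thm_a}, part (b) reduces to the following statement.

\begin{thm}\label{thm_b}
If $m\le m_k$, then $(b,m)$ is resonant for every $b$ with $k$ blocks. If
$m>m_k$, there are nonresonant pairs with $k$ blocks and with $d(b)$
arbitrarily large.
\end{thm}

\begin{proof}
Divide the blocks into $r=\lfloor k/2\rfloor$ consecutive groups of two or
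three. Let $J_1,\dots,J_r$ be the sums of the $I_l$ over these groups. They are
intervals of integers, and $\sum|J_v|=m_k$. In $\Z/m$ put $B_0=\emptyset$ and
\[
B_v=(B_{v-1}\cup\{0\})+J_v=\bigcup_{u\le v}(J_u+\dots+J_v).
\]
If $(b,m)$ is not resonant, no $B_v$ contains $0$. Adding an interval $J$ to a
nonempty subset of $\Z/m$ either fills $\Z/m$ or adds at least $|J|-1$
elements. So $|B_v|\ge|B_{v-1}|+|J_v|$, and $m>|B_r|\ge m_k$.

Conversely, let $m>m_k$. Choose the residues of the $n_l$ so that, modulo $m$,
the interval $I_l$ starts at $0$ for odd $l$ and at $1$ for even $l$. Every sum
over two or more consecutive blocks then lies in $[1,m_k]$ modulo $m$, so the
pair is not resonant. Letting $n_1,n_2,\dots$ grow rapidly within these
residue classes makes $d(b)$ as large as we wish.
\end{proof}

Since $m_k\ge3$, the closure of $b^3$ is always universally fibred. For $k=2$
and $m\ge4$, the examples above have $n_1\equiv0$ and $n_2\equiv-2\pmod m$. The
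number of strands is then prime to $m$, so $K(b,m)$ is a knot. This proves the
Corollary.

\subsection{Main Theorem (c)}

The next theorem also lowers the bound $m\ge q(q-1)$ of \cite{GK} whenever
$p<q$.

\begin{thm}\label{thm_c}
Let $b$ have adjacent blocks of lengths $p\le q$, in either order. If $p\le3$,
or if $m\ge p(p-2)+q$, then $K(b,m)$ is universally fibred.
\end{thm}

\begin{proof}
We use Lemma~\ref{lem_unknot}(ii) and Proposition~\ref{prop_univ}. If $p\le3$,
at most one of the $m$ integers $p,\dots,m+p-1$ lies outside
$\langle p,p+1\rangle$. So an admissible $d$ is congruent to $d'=q$ or to
$d'=q+1$.

If $p\ge4$, let $d=d'$ be the least multiple of $q$ that is at least $p(p-1)$.
It lies in $\langle p,p+1\rangle$, and $d<p(p-1)+q\le m+p$.
\end{proof}

For sharpness we need a theorem of Plamenevskaya \cite[Theorem 5.2]{Pl}. It
implies that if a braid is a full twist times a word containing $\sigma_1$ but
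not $\sigma_1^{-1}$, then the transverse invariant $\hat\theta$ of its closure
is nonzero.

Such a closure is never the figure-eight knot. Indeed, $\hat\theta$ has Maslov
grading $sl+1$ and Alexander grading $(sl+1)/2$, where $sl$ is the self-linking
number \cite{OST}. These gradings agree on the knot Floer homology of the
figure-eight knot, so $\hat\theta\neq0$ would force $sl=-1$. But $sl\le-3$ for
this knot by the Morton--Franks--Williams inequality \cite{Mo}.

\begin{thm}
Let $b$ have two blocks, of lengths $4$ and $q$, where $q\equiv2\pmod4$ is
sufficiently large. Then no closed orbit of the pseudo-Anosov flow of $K(b,4)$
is a figure-eight knot.
\end{thm}

\begin{proof}
The pair $(b,4)$ is not resonant. Suppose that $\gamma$ is a figure-eight orbit
in normal form. If it turns back into block~$2$ at $P_1$, then $[2,2]$ is a
span. If it never turns back at $P_1$, then $[1,2]$ is a span. As in
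Theorem~\ref{thm_a}, either case bounds $q$. So $\gamma$ turns back at $P_1$,
and only into block~$1$.

The ball beyond $P_1^\circ$ therefore contains a braid, and $\gamma$ is the
closure of a braid $\phi=\psi\phi_1$ about $\kappa_1$. Here $\phi_1$ is the
motion (R2), which turns the sectors through $5/4$ turns, and $\psi$ is the end
slab at $P_1$. Let $\delta'$ and $\delta''=\psi(\delta')$ be the bottom and top
of the wall constructed in that slab. Define $\delta$ by
$\phi_1(\delta)=\delta'+1$. It lies in the sector just behind that of $\delta'$.
We claim that $\delta\le\delta''$.

If $\delta''$ lies in the same sector as $\delta'$, then $\delta$ and $\delta''$
are disjoint and are ordered by their feet. Otherwise the chosen strand has slid
back into the sector of $\delta$. By the construction of the wall, all strands
then lie in the fins. Apart from the rigid rotation and a motion at constant
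depth within the fin, $\phi_1$ acts on this sector by positive Dehn twists.
Such twists decrease no arc. So $\delta\le\delta_0$, where $\delta_0$, like
$\delta'$, enters along the rear spoke of its sector and follows the rear side
of the fin. The arc $\delta''$ enters along the front spoke and follows the
front side. These two arcs have disjoint interiors, so $\delta_0\le\delta''$.
This proves the claim.

Thus $\phi(\delta)=\delta''+1\ge\delta+1$. The inequality is strict, because the
braid of a nontrivial knot fixes no puncture. By \cite{FGRRW}, after a
reflection if necessary, $\phi$ is conjugate to a full twist times a word
containing $\sigma_1$ but not $\sigma_1^{-1}$. We have seen that this is
impossible.
\end{proof}

\section{Concluding remarks}\label{sec_conc}

\subsection{How often universality holds}

For fixed $k$ and $m$, the condition $d(b)>Ckm$ excludes a set of block lengths
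of density zero. So Main Theorem (a) decides almost every case. For two blocks,
the pairs $(n_1,n_2)$ that give universally fibred links have density
$\min(1,3/m)$.

A flow in which all linking numbers have one sign, such as a right-handed flow
in the sense of Ghys \cite{Gh}, omits links for an obvious reason. Our
obstruction is of another kind. The braids twist in both directions, and it is
the residues modulo $m$ that keep the two twistings from cancelling.

\subsection{The remaining cases}

We have not classified all pairs $(b,m)$. Some hypothesis on $d(b)$ is needed in
(a), since Theorem~\ref{thm_c} covers many nonresonant pairs. What remains
consists of nonresonant pairs for which some alternating sum of block lengths is
at most $Ckm$. In that range Lemma~\ref{lem_twist} gives no information, and a
natural test is the following.

\begin{question}
For two blocks of lengths at most $n$, the link $K(b,m)$ is universally fibred
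once $m\ge n(n-1)$, and by Theorem~\ref{thm_a} it can fail to be for $m$ as
large as a constant times $n$. Can it fail for $m$ of order $n^2$?
\end{question}

\end{document}
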